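\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\bN}{\mathbb N}
\newcommand{\bM}{\mathbb M}
\newcommand{\bG}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}[2]{\xrightarrow{#1\mid #2}}
\DeclareMathOperator{\alp}{alph}
\DeclareMathOperator{\word}{word}

\title{A short proof that loop-connected trace-pushdown systems\\
  have a decidable theory of reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kuske proved that first-order logic with reachability is decidable on the
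  configuration graphs of loop-connected trace-pushdown systems. We give a short
  and self-contained proof. Its core is an exchange argument: over a stack
  alphabet $\Sigma$, every run can be replaced by $|\Sigma|+1$ rounds, each of
  which first erases some letters and then keeps rewriting the letter written
  last.

  No earlier result on trace-pushdown systems is used. The proof rests on the
  Foata normal form and on the decidability of the weak monadic theory of
  $(\bN,<)$.
\end{abstract}

\section{Introduction}

By Rabin's theorem \cite{Rab69}, the configuration graph of a pushdown system has
a decidable monadic second-order theory. The picture changes if some stack
letters commute, so that the stack holds a Mazurkiewicz trace. Such systems can
simulate two stacks, and even reachability becomes undecidable.

One remedy is to restrict the storage. D'Osualdo, Meyer, and Zetzsche
\cite{OsuMZ16} determined the graph monoids for which first-order logic with
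reachability is decidable under every finite control. Another remedy is to
restrict the transitions. K\"ocher and Kuske \cite{KoeK26} introduced
trace-pushdown systems and showed that their reachability relation is decidable.
Kuske \cite{Kus26} then showed that first-order logic with reachability is
undecidable for these systems in general, but decidable for the loop-connected
ones. The present paper gives a new proof of this last theorem.

The proof in \cite{Kus26}, the only one we know of, splits the system into an
erasing subsystem and one writing subsystem for each class of ``twin'' letters.
It imports three results from \cite{KoeK26}: descriptions of reachability in the
two kinds of subsystem (Prop.~5.4 and Lemma~5.5), and the reconstruction of the
full reachability relation from these pieces (proof of Thm.~5.12). It then
reopens the construction for the writing subsystems to analyse its loops.
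Finally, it develops closure properties of relations that are automatic with
respect to the Foata normal form, including an explicit automaton for products
with recognizable languages.

Our simplification comes from cutting runs differently. We replace the writing
subsystems by \emph{chains}, in which each transition reads the last letter
written by its predecessor. The effect of a chain is evident, and
loop-connectedness is directly a condition on chains. Moreover, few chains are
needed. If a chain in a shortest run cannot be prolonged by reordering the run,
then the letter read by its last transition is never read again. This bounds the
number of chains by the size of the alphabet (Proposition~\ref{P-blocks}). It
remains to write down formulas of weak monadic logic for erasing runs and for
chains. Twins, subsystems, the three imported results, and the product automaton
are no longer needed.

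The other ingredients are known. The idea of reducing runs to a bounded number of
phases is due to K\"ocher and Kuske \cite{KoeK26}, who extended a two-phase normal
form of Caucal \cite{Cau92}. Our automata for erasing runs and chains are
simplified forms of theirs. The encoding by Foata normal forms is that of
\cite{Kus26}. It was used earlier by Mansard \cite{Man18}, who extended a result
of Madhusudan \cite{Mad03}, and Lemma~\ref{L-append} is a special case of
\cite[Thm.~3.8]{Man18} in logical form. Lemma~\ref{L-loops} is the classical
result on connected loops \cite{Och85,MusP99,Kus07} that \cite{Kus26} quotes. We
prove both lemmas, the second by the rank method of Hashiguchi \cite{Has91}, so
that the whole argument can be checked here.

\section{Preliminaries}

\subsection{Mazurkiewicz traces}

Let $\Sigma$ be a finite alphabet with a reflexive and symmetric \emph{dependence
relation} $D\subseteq\Sigma^2$. For a word $w$, let $\alp(w)$ be its set of
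letters and $D(w)$ the set of letters that depend on some letter of $w$. Words
$u$ and $v$ are \emph{independent}, written $u\parallel v$, if
$D(u)\cap\alp(v)=\emptyset$. A set $A\subseteq\Sigma$ is \emph{connected} if it
is empty or $D$ induces a connected graph on it.

We write $u\sim v$ if $u$ can be turned into $v$ by swapping adjacent independent
letters. The class $[w]$ of a word $w$ is a \emph{trace}, and
$\bM=\Sigma^*/{\sim}$ is the trace monoid. For $x\in\bM$ and $w\in\Sigma^*$, we
abbreviate $x\cdot[w]$ to $xw$. The \emph{closure} $\overline L$ of
$L\subseteq\Sigma^*$ consists of all words equivalent to a word in $L$, and $L$
is \emph{closed} if $L=\overline L$.

An \emph{ideal} of a word is a set of positions that contains, with any position,
all earlier positions carrying a dependent letter. We need the following form of
Levi's lemma (cf.~\cite{DieR95}).

\begin{lemma}\label{L-Levi}
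  We have $w\sim uv$ if and only if $w$ has an ideal whose positions spell a word
  equivalent to $u$, while the other positions spell a word equivalent to $v$.
\end{lemma}

\begin{proof}
  The positions of an ideal can be moved to the front by swapping independent
  letters. Conversely, the first $|u|$ positions of $uv$ form an ideal as
  required. If two adjacent independent letters are swapped and each keeps its
  membership in the ideal, we again obtain such an ideal.
\end{proof}

\begin{corollary}\label{C-last}
  Let $xb=ya$ with $x,y\in\bM$ and $a,b\in\Sigma$. If $a=b$, then $x=y$.
  Otherwise, $a\parallel b$ and there is a trace $z$ with $x=za$ and $y=zb$.
\end{corollary}

\begin{proof}
  Let $x=[u]$. By Lemma~\ref{L-Levi}, the word $ub$ has an occurrence of $a$ that
  is independent of all later letters and whose deletion leaves a word in $y$. If
  this is the last position, then $a=b$ and $x=y$. If not, then $u=u_1au_2$ with
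  $a\parallel u_2b$. In this case $a\ne b$, and we take $z=[u_1u_2]$.
\end{proof}

\subsection{Trace-pushdown systems}

Consider a tuple $\cP=(Q,\Sigma,D,\Delta)$ with a finite set $Q$ of states and a
finite set $\Delta\subseteq Q\times\Sigma\times\Sigma^*\times Q$ of transitions.
A transition $(p,a,w,q)$ is written $p\tr{a}{w}q$; it \emph{reads} $a$ and
\emph{writes} $w$. It gives rise to the \emph{steps} $(p,xa)\vdash(q,xw)$, for
$x\in\bM$, between \emph{configurations} from $Q\times\bM$. By
Corollary~\ref{C-last}, the target of a step is determined by its source and its
transition.

The structure $\bG(\cP)$ has universe $Q\times\bM$. It carries the relation
$\vdash$, its reflexive and transitive closure $\vdash^*$, a unary predicate
$\{p\}\times\bM$ for each $p\in Q$, and a constant for each configuration.

\begin{definition}[\cite{KoeK26,Kus26}]
  The tuple $\cP$ is a \emph{trace-pushdown system} (\emph{tPDS}) if it satisfies
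  (P1) and (P2) below. A tPDS is \emph{saturated} if it satisfies (S), and
  \emph{loop-connected} if it satisfies both (S) and (C).
  \begin{itemize}
  \item[(P1)] If $p\tr{a}{w}q$, then $D(w)\subseteq D(a)$.
  \item[(P2)] If $p\tr{a}{v}q\tr{b}{w}r$ and $a\parallel b$, then
    $p\tr{b}{w}q'\tr{a}{v}r$ for some $q'\in Q$.
  \item[(S)] If $p\tr{a}{ubv}q\tr{b}{\eps}r$ and $b\parallel v$, then
    $p\tr{a}{uv}r$.
  \item[(C)] If $p_{i-1}\tr{a_{i-1}}{u_ia_iv_i}p_i$ and $a_i\parallel v_i$ for
    $1\le i\le n$, and if $(p_0,a_0)=(p_n,a_n)$, then $\alp(u_1\cdots u_n)$ is
    connected.
  \end{itemize}
\end{definition}

By (P1), a word that is independent of the letter read by a transition is also
independent of the word it writes. Applying this to each of two transitions, we
obtain:
\begin{equation}\label{eq-indep}
  \text{if }p\tr{a}{v}q,\quad p'\tr{b}{w}q',\quad\text{and }a\parallel b,
  \quad\text{then }av\parallel bw.
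\end{equation}

Our goal is the main theorem of \cite{Kus26}.

\begin{theorem}[Kuske]\label{T-main}
  There is an algorithm for the following problem.
  \begin{quote}
    input: a loop-connected tPDS $\cP$ and a first-order sentence $\varphi$ over
    the signature of $\bG(\cP)$\\
    question: Is $\varphi$ true in $\bG(\cP)$?
  \end{quote}
\end{theorem}

The proof is completed in Section~\ref{S-proof}. It translates $\varphi$ into a
decidable logic, which we describe first.

\section{Definable relations}

The logic WS1S speaks about $(\bN,<)$ and quantifies over numbers and finite sets
of numbers. Truth of its sentences is decidable \cite{Buc60,Elg61}.

In this logic, we treat a finite set $Z\subseteq\bN\times\Sigma$ as the tuple of
sets $\{n\mid(n,a)\in Z\}$ for $a\in\Sigma$. We call $n$ the \emph{level} of
$(n,a)$. Let $\word(Z)$ list the letters of $Z$ by increasing level, and within a
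level in some fixed order. For a regular language $L$, the condition
$\word(Z)\in L$ is expressible in the usual way. The formula guesses a number $n$
above all levels of $Z$ and assigns states of a deterministic automaton for $L$
to $0,\dots,n$. It checks that the first state is initial, that the last is
final, and that the letters on level $i$ lead from the state at $i$ to the state
at $i+1$.

A \emph{heap} is a finite set $T\subseteq\bN\times\Sigma$ such that
\begin{itemize}
\item distinct letters on the same level are independent, and
\item if $(n+1,b)\in T$, then $(n,a)\in T$ for some $a\in D(b)$.
\end{itemize}
By the theorem of Cartier and Foata \cite[Thm.~1.2]{CarF69}, every trace $t$ has
exactly one heap $T$ with $t=[\word(T)]$. Its levels form the Foata normal form
of $t$. It is computed from a word in $t$ by placing each letter on the lowest
level above all earlier dependent letters.

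\begin{definition}
  A relation on traces is \emph{definable} if the corresponding relation on heaps
  is defined by a formula of WS1S.
\end{definition}

Equality and every single trace are definable. Since being a heap is expressible,
definable relations are closed under Boolean operations and quantification over
traces, and hence under composition. All our definability claims are effective:
the proofs construct the formulas from the given automaton or system.

For $L\subseteq\Sigma^*$, let
\[
  E_L=\{(x,xw)\mid x\in\bM,\ w\in L\}.
\]
Note that $E_L=E_{\overline L}$.

\begin{lemma}\label{L-append}
  If $L$ is regular and closed, then $E_L$ is definable.
\end{lemma}

\begin{proof}
  Let $X$ and $T$ be the heaps of the traces $x$ and $t$. We identify the
  elements of $T$ with the positions of $\word(T)$. As letters on one level are
  independent, a set $Y\subseteq T$ is an ideal if and only if
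  \[
    (n,b)\in Y,\quad (m,a)\in T,\quad m<n,\quad (a,b)\in D
    \qquad\text{imply}\qquad (m,a)\in Y.
  \]
  This condition is expressible, and it shows that every ideal of $T$ is a heap.

  By Lemma~\ref{L-Levi} and since $L$ is closed, $(x,t)\in E_L$ holds if and only
  if some ideal $Y$ of $T$ satisfies $[\word(Y)]=x$ and
  $\word(T\setminus Y)\in L$. As $x$ has only one heap, $[\word(Y)]=x$ means
  $Y=X$. So $E_L$ is defined by the formula ``$X$ is an ideal of $T$ and
  $\word(T\setminus X)\in L$''.
\end{proof}

In particular, for a fixed word $w$, the relation $t=xw$ is definable, because
$[w]$ is a finite closed language. The next lemma provides further closed regular
languages. Automata may have words as edge labels, and a \emph{loop} is any path
that ends where it starts.

\begin{lemma}[cf.~\cite{Och85,MusP99,Kus07}]\label{L-loops}
  Let $L$ be accepted by a finite automaton in which the label of every loop has
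  a connected alphabet. Then $\overline L$ is effectively regular.
\end{lemma}

\begin{proof}
  Subdivide the edges so that all labels have length at most one. This preserves
  the hypothesis, since every new loop is a cyclic shift of an old one. Let $n$
  be the number of states and $m=n\cdot2^{|\Sigma|}$.

  We claim that whenever $uv\sim w\in L$, there is a factorisation
  \begin{equation}\label{eq-rank}
    w=u_0v_0\cdots u_mv_m
    \quad\text{with}\quad u\sim u_0\cdots u_m,\quad v\sim v_0\cdots v_m,
    \quad v_i\parallel u_j\text{ for }i<j.
  \end{equation}
  Cut $w$ into maximal segments inside and outside the ideal from
  Lemma~\ref{L-Levi}. This gives such a factorisation with some $k$ in place of
  $m$, where only $u_0$ and $v_k$ can be empty. Fix an accepting path for $w$.
  For $0\le i\le k$, let $r_i$ be its state after $u_i$, and let
  $A_i=\alp(v_0\cdots v_{i-1})$. Suppose $(r_i,A_i)=(r_j,A_j)$ with $i<j$. Then
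  $v_iu_{i+1}\cdots v_{j-1}u_j$ labels a loop. The letters of its $v$-factors lie
  in $A_j=A_i$, and those of its $u$-factors are independent of all letters in
  $A_i$. Both kinds occur, so its alphabet is not connected, a contradiction.
  Hence $k<m$, and appending empty factors yields \eqref{eq-rank}.

  Let the \emph{profile} of a word $u$ be the set of all tuples
  $(p_i,\alp(u_i),q_i)_{0\le i\le m}$ such that $u\sim u_0\cdots u_m$ and each
  $u_i$ labels a path from $p_i$ to $q_i$. Suppose that $u$ and $u'$ have the
  same profile and that $uv\sim w\in L$. In an accepting path for
  \eqref{eq-rank}, we can then replace each $u_i$ by a word $u_i'$ with the same
  end states and the same alphabet, such that $u'\sim u_0'\cdots u_m'$. The new
  word is accepted. It is equivalent to $u'v$, since $v_i\parallel u_j'$ for
  $i<j$. Thus $uv\in\overline L$ implies $u'v\in\overline L$.

  By the Myhill--Nerode theorem, $\overline L$ is regular. Its minimal
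  deterministic automaton has at most $N$ states, where $N$ is a computable bound
  on the number of profiles. Each state is reached by a word shorter than $N$,
  and distinct states are separated by a word shorter than $N$. Membership in
  $\overline L$ is decidable because $\sim$-classes are finite. So finitely many
  membership tests determine this automaton.
\end{proof}

\section{Reachability and definability}

We regard the states of a tPDS as numbers and represent a configuration by a
number and a heap. Definability thereby extends to relations on configurations.
As $Q$ is finite, such a relation can be defined separately for each choice of
states. This section proves the following.

\begin{theorem}\label{T-definable}
  The relations $\vdash$ and $\vdash^*$ of a loop-connected tPDS are effectively
  definable.
\end{theorem}

A \emph{run} is a finite sequence of consecutive steps, together with the
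transitions they use. It is \emph{erasing} if all its transitions write $\eps$.
It is a \emph{chain} if its transitions have the form
\begin{equation}\label{eq-chain}
  p_0\tr{a_0}{u_1a_1}p_1\tr{a_1}{u_2a_2}\cdots\tr{a_{n-1}}{u_na_n}p_n
\end{equation}
with letters $a_i$ and words $u_i$. The empty run is of both kinds. A
\emph{block} is an erasing run followed by a chain. We start with the two special
kinds of run.

\begin{proposition}\label{P-special}
  For a loop-connected tPDS, the relations ``an erasing run leads from $c$ to
  $d$'' and ``a chain leads from $c$ to $d$'' are definable.
\end{proposition}

\begin{proof}
  Let $K_{p,q}$ be the set of words $a_n\cdots a_1$, $n\ge0$, for which there are
  transitions $p=p_0\tr{a_1}{\eps}\cdots\tr{a_n}{\eps}p_n=q$. This language is
  regular, and it is closed by (P2). An erasing run leads from $(p,s)$ to $(q,t)$
  if and only if $(t,s)\in E_{K_{p,q}}$. So Lemma~\ref{L-append} gives the first
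  claim.

  For the second, take the automaton with states $Q\times\Sigma$ that has an edge
  $(p,a)\xrightarrow{u}(q,b)$ for each transition $p\tr{a}{ub}q$. Its paths are
  the sequences \eqref{eq-chain}, so by (C) its loops have connected alphabets.
  Let $H(p,a,q,b)$ be the set of labels of paths from $(p,a)$ to $(q,b)$. By
  Lemmas~\ref{L-loops} and~\ref{L-append}, $E_{H(p,a,q,b)}$ is definable. The
  transitions \eqref{eq-chain} lead from $(p_0,xa_0)$ to
  $(p_n,xu_1\cdots u_na_n)$. Hence a chain leads from $(p,s)$ to $(q,t)$ if and
  only if $(p,s)=(q,t)$ or
  \[
    \bigvee_{a,b\in\Sigma}\exists x,y\in\bM\colon\
    s=xa\ \land\ (x,y)\in E_{H(p,a,q,b)}\ \land\ t=yb.\qedhere
  \]
\end{proof}

To reduce arbitrary runs to blocks, we use one exchange lemma. It says that a
letter on top of the stack is either left alone, together with all letters
depending on it, or can be read at once.

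\begin{lemma}\label{L-exchange}
  Let $\rho$ be a run of a tPDS that starts in $(p,xb)$ and reads some letter
  from $D(b)$. Then there is a run with the same endpoints that reads $b$ first
  and reads every letter as often as $\rho$ does.
\end{lemma}

\begin{proof}
  We use induction on the length of $\rho$. Let $p\tr{a}{v}q$ be its first
  transition. If $a=b$, we are done. Otherwise, Corollary~\ref{C-last} gives
  $a\parallel b$ and $x=za$ for some trace $z$. The first step leads to
  $(q,zbv)$, which equals $(q,zvb)$ by (P1).

  Since $a\notin D(b)$, the rest of $\rho$ reads a letter from $D(b)$. By
  induction, we may assume that it begins with a transition $q\tr{b}{w}r$, which
  leads to $(r,zvw)$. Now (P2) provides transitions $p\tr{b}{w}q'\tr{a}{v}r$, and
  $av\parallel bw$ by \eqref{eq-indep}. So we can replace the first two steps by
  \[
    (p,zab)\vdash(q',zaw)=(q',zwa)\vdash(r,zwv)=(r,zvw).\qedhere
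  \]
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{P-blocks}
  Let $\cP$ be a saturated tPDS and $A\subseteq\Sigma$. If some run from $c$ to
  $d$ reads only letters from $A$, then some run from $c$ to $d$ consists of at
  most $|A|+1$ blocks.
\end{proposition}

\begin{proof}
  We use induction on $|A|$. Among the shortest runs from $c$ to $d$ that read
  only letters from $A$, choose one of the form $\beta\rho$ with a block $\beta$
  of maximal length. If $\rho$ is empty, as it is for $A=\emptyset$, we are done.
  Otherwise $\beta$ is not erasing, since an erasing run followed by any one step
  is a block. So $\beta$ ends with a transition $p\tr{a}{ub}q$, where $a\in A$,
  and $\rho$ starts in a configuration $(q,xb)$.

  Suppose that $\rho$ reads a letter from $D(b)$. By Lemma~\ref{L-exchange}, we
  may assume that it begins with a transition $q\tr{b}{w}r$.
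  \begin{itemize}
  \item If $w\neq\eps$, this transition prolongs the chain of $\beta$.
  \item If $w=\eps$, then by (S) the two transitions
    $p\tr{a}{ub}q\tr{b}{\eps}r$ can be replaced by $p\tr{a}{u}r$. This shortens
    the run, which still reads only letters from $A$.
  \end{itemize}
  Both cases contradict the choice of $\beta\rho$. Hence $\rho$ reads no letter
  from $D(b)$.

  By (P1), $b\in D(ub)\subseteq D(a)$, that is, $a\in D(b)$. So $\rho$ reads only
  letters from $A\setminus\{a\}$. By induction, it can be replaced by at most
  $|A|$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-definable}]
  We have $(p,s)\vdash(q,t)$ if and only if $s=xa$ and $t=xw$ for some trace $x$
  and one of the finitely many transitions $p\tr{a}{w}q$. So $\vdash$ is
  definable by Lemma~\ref{L-append}.

  The relation $B$ given by ``a block leads from $c$ to $d$'' is the composition
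  of the two relations in Proposition~\ref{P-special}, so it is definable. It is
  reflexive and contained in $\vdash^*$. Proposition~\ref{P-blocks} with
  $A=\Sigma$ now shows that $\vdash^*$ is the $(|\Sigma|+1)$-fold composition of
  $B$, which is definable as well.
\end{proof}

\section{Proof of Theorem~\ref{T-main}}\label{S-proof}

Given $\cP$ and $\varphi$, replace each quantifier over configurations by
quantifiers over a number from $Q$ and a heap. Replace $\vdash$ and $\vdash^*$ by
the formulas from Theorem~\ref{T-definable}. Equality, the state predicates, and
the constants in $\varphi$ are expressed directly, since each configuration has a
unique and computable representation. We have thus computed a sentence of WS1S
that is true if and only if $\varphi$ holds in $\bG(\cP)$. Its truth is
decidable. \qed

\begin{remark}
  The proof uses (S) only for $v=\eps$ and (C) only for $v_1=\dots=v_n=\eps$. It
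  also recovers the automaticity theorem of \cite{Kus26}. Indeed, a tuple of
  heaps, read level by level, is a tuple of Foata normal forms padded with empty
  sets, and formulas of WS1S translate effectively into finite automata reading
  such tuples \cite{Buc60,Elg61}. By Theorem~\ref{T-definable}, the one-step and
  reachability relations between any two states are therefore effectively
  fnf-automatic in the sense of \cite{Kus26}.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{Buc60} J.\,R. B\"uchi. Weak second-order arithmetic and finite automata.
  \emph{Z. Math. Logik Grundlagen Math.} 6:66--92, 1960.

\bibitem{CarF69} P. Cartier and D. Foata. \emph{Probl\`emes combinatoires de
  commutation et r\'earrangements}. Lecture Notes in Mathematics 85, Springer,
  1969.

\bibitem{Cau92} D. Caucal. On the regular structure of prefix rewriting.
  \emph{Theoret. Comput. Sci.} 106:61--86, 1992.

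\bibitem{DieR95} V. Diekert and G. Rozenberg, editors. \emph{The Book of Traces}.
  World Scientific, 1995.

\bibitem{OsuMZ16} E. D'Osualdo, R. Meyer, and G. Zetzsche. First-order logic with
  reachability for infinite-state systems. In \emph{LICS 2016}, pages 457--466.

\bibitem{Elg61} C.\,C. Elgot. Decision problems of finite automata design and
  related arithmetics. \emph{Trans. Amer. Math. Soc.} 98:21--51, 1961.

\bibitem{Has91} K. Hashiguchi. Recognizable closures and submonoids of free
  partially commutative monoids. \emph{Theoret. Comput. Sci.} 86:233--241, 1991.

\bibitem{KoeK26} Ch. K\"ocher and D. Kuske. Reachability in trace-pushdown
  systems. \emph{Theoret. Comput. Sci.} 1077:115971, 2026. arXiv:2502.11630.

\bibitem{Kus07} D. Kuske. Weighted asynchronous cellular automata.
  \emph{Theoret. Comput. Sci.} 374:127--148, 2007.

\bibitem{Kus26} D. Kuske. The theory of reachability of trace-pushdown systems.
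  \emph{Fundamenta Informaticae} 196(2), 2026. arXiv:2507.15733.

\bibitem{Mad03} P. Madhusudan. Model-checking trace event structures. In
  \emph{LICS 2003}.

\bibitem{Man18} A. Mansard. Unfolding of finite concurrent automata. In
  \emph{ICE 2018}, EPTCS. arXiv:1810.02471.

\bibitem{MusP99} A. Muscholl and D. Peled. Message sequence graphs and decision
  problems on Mazurkiewicz traces. In \emph{MFCS 1999}, LNCS 1672, pages 81--91.

\bibitem{Och85} E. Ochma\'nski. Regular behaviour of concurrent systems.
  \emph{Bull. EATCS} 27:56--67, 1985.

\bibitem{Rab69} M.\,O. Rabin. Decidability of second-order theories and automata
  on infinite trees. \emph{Trans. Amer. Math. Soc.} 141:1--35, 1969.

\end{thebibliography}

\end{document}
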